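\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
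\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ty}[1]{\mathsf{#1}}

\begin{document}

\title[Integration by elementary functions and quintics]{On the integration of Rota-Baxter Lie algebras by elementary functions and quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that every finite-dimensional relative Rota-Baxter Lie algebra, globally integrable or not, can be integrated in closed form. The local Rota-Baxter operator on the Lie group is obtained from matrix coefficients by arithmetic operations, exponentials, logarithms and roots of quintic equations. Quintics are never needed below dimension $40$, and cannot be avoided in dimension $40$. The same operations solve the factorization problem of every matched pair of Lie algebras, and the Lax equations of every Rota-Baxter Lie algebra. These results follow from a theorem on complex algebraic groups: if the product of two connected subgroups is open, then every nonabelian composition factor of the component group of their intersection is the alternating group of degree five.
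\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rota-Baxter operators go back to Baxter's work on random walks \cite{Bax}. On Lie algebras they appeared as solutions of the modified Yang-Baxter equation in the work of Semenov-Tian-Shansky \cite{STS}, and relative operators were considered by Kupershmidt \cite{Ku}. Their use in integrable systems rests on one mechanism. The operator defines a factorization problem in a Lie group, and the solution of this problem solves a family of Lax equations. The Gauss and QR factorizations of a matrix are the basic cases. Factorization problems also define the dressing transformations of Poisson-Lie groups \cite{LW} and the integration of matched pairs of Lie algebras \cite{Maj}.

Guo, Lang and Sheng \cite{GLS} encoded the solution of the factorization problem as a Rota-Baxter operator on a Lie group. Jiang, Sheng and Zhu \cite{JSZ1} showed that every relative Rota-Baxter operator $B$ on Lie algebras integrates to a \emph{local} operator $\cB$ on Lie groups. In \cite{JSZ2}, which is our starting point, they characterized global integrability in terms of double Lie groups and matched pairs, and found non-integrable operators already in dimension two. For such operators they proposed $\cB$ as one substitute for the integration. More recently, a completeness criterion for post-Lie structures over nilpotent Lie algebras was given in \cite{DO}, and Rota-Baxter operators that are morphisms of algebraic varieties were studied in \cite{BGW,LMT}.

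These results do not say what kind of function $\cB$ is in general. It is defined by the inverse function theorem, or by an infinite series \cite{EMM,GKST}. In the familiar cases there is a finite formula: the Gauss factorization is rational, and the QR factorization needs only square roots. In general one has to solve a nonlinear system in arbitrarily many unknowns, and one might expect arbitrary Galois groups to occur. We show that the only nonabelian simple group that occurs is the alternating group $\Alt_5$.

\begin{main}
Let $(\g,\h,\phi,B)$ be a finite-dimensional complex relative Rota-Baxter Lie algebra, and let $\cB$ be its local integration, from the simply connected Lie group $H$ of $\h$ to the simply connected Lie group $G$ of $\g$.
\begin{itemize}
\item[\rm(i)] Every matrix coefficient of $\cB(h)$ is obtained from matrix coefficients of $h$ by finitely many arithmetic operations, exponentials, logarithms and solutions of quintic equations.
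\item[\rm(ii)] The operator $\cB$ continues analytically along every path outside a hypersurface of $H$. Its monodromy group is an extension of a finite group by an abelian normal subgroup, and every nonabelian composition factor of this finite group is $\Alt_5$.
\item[\rm(iii)] If $\dim\h<40$, then no quintic is needed and the monodromy group is solvable. Both assertions fail for an operator with $\dim\h=40$.
\end{itemize}
\end{main}

This is the content of Theorems \ref{thm:mon} and \ref{thm:RB} and Example \ref{ex:40}. We prove the corresponding statements for all matched pairs. They rest on Theorem \ref{thm:alg}, which says that if $A$ and $C$ are connected subgroups of a connected linear algebraic group and $AC$ is open, then $\pi_0(A\cap C)$ has no nonabelian composition factor other than $\Alt_5$. None of the groups is assumed to be reductive.

The closest earlier results concern two special situations. When all three groups are reductive, Onishchik \cite{On} proved that $AC$ is the whole group. For irreducible prehomogeneous vector spaces, the bound five is visible in the classification of Sato and Kimura \cite{SK}. There the symmetric groups $\Sym_n$ with $n\le5$ occur in generic stabilizers, which underlies the parametrizations of fields and rings of degree at most five by Wright--Yukie \cite{WY} and Bhargava \cite{Bh}. We use \cite{On,SK,WY}, together with Dynkin's classification of maximal subgroups. Dense orbits on flag varieties were classified by Kimel'fel'd \cite{Ki}; see also \cite{Ri}. We do not use these lists. Instead we show that in a minimal counterexample the identity component of $A\cap C$ is a torus, whose dimension is zero or at least four. This leaves very few cases.

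Section 2 proves the theorem on algebraic groups. Section 3 deduces the results on monodromy and closed formulas. Section 4 applies them to Poisson-Lie groups and Lax equations, and Section 5 gives examples showing that the dimension bounds are sharp. All Lie algebras and representations are finite-dimensional and complex. The closed formulas also apply to real Lie algebras, because a real local operator is the restriction of the local operator of the complexification.

\section{Open double cosets in algebraic groups}

In this section groups are complex linear algebraic groups and subgroups are closed. We write $K^\circ$ for the identity component of $K$, $\pi_0(K)=K/K^\circ$, and $\fk$ for the Lie algebra of $K$. Our reference for standard facts is \cite{Bo}.

\begin{defi}
A finite group is \emph{solvable by quintics} if each of its nonabelian composition factors is isomorphic to $\Alt_5$.
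\end{defi}

Since proper subgroups of $\Alt_5$ are solvable, this class is closed under subgroups, quotients and extensions.

\begin{defi}
An \emph{open triple} $(D,A,C)$ consists of a connected group $D$ and connected subgroups $A,C$ with $\fd=\fa+\fc$. Its \emph{codimensions} are $p=\dim D/A$ and $q=\dim D/C$. A pair of integers $(p,q)$ is \emph{small} if $\min(p,q)<24$ or $p+q<80$.
\end{defi}

\begin{thm}\label{thm:alg}
For every open triple $(D,A,C)$, the group $\pi_0(A\cap C)$ is solvable by quintics. It is solvable if the pair of codimensions is small.
\end{thm}

We first recall three facts about reductive groups.

\begin{thm}\label{thm:red}
\leavevmode
\begin{itemize}
\item[\rm(i)] {\rm(\cite{On,Lu1})} If $(D,A,C)$ is an open triple of reductive groups, then $D=AC$.
\item[\rm(ii)] {\rm(\cite{Lu2})} If a reductive group $A$ has a dense orbit on a smooth irreducible affine variety $Y$, then $Y\cong A\times_RW$ for a reductive subgroup $R$ and an $R$-module $W$.
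\item[\rm(iii)] {\rm(\cite{KN})} Let $W$ be a module over a connected reductive group $R$, with a Hermitian product invariant under a maximal compact subgroup. If $\langle xw,w\rangle=0$ for all $x\in\mathfrak r$, then the orbit $Rw$ is closed.
\end{itemize}
\end{thm}

Let $M$ be a module of dimension $m>k$ over a semisimple group $L$. A \emph{castling transform} replaces $(L\times GL_k,M\otimes\CC^k)$ by $(L\times GL_{m-k},M^*\otimes\CC^{m-k})$. In both modules the generic stabilizer is the stabilizer in $L$ of a generic $k$-plane of $M$. Acting groups are taken up to isogeny. This affects neither the Lie algebra of a stabilizer nor the nonabelian composition factors of its component group. The following statement is read off from the table of regular spaces in \cite[\S7]{SK}; for the finite stabilizers see \cite{WY}.

\begin{thm}[\cite{SK,WY}]\label{thm:SK}
Let a connected irreducible subgroup of $GL(V)$ have a dense orbit on $V$, and suppose that the identity component of the generic stabilizer is a torus $T$. Then $\dim T\le2$. If $T=1$, the module is obtained by castling transforms from one of
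\begin{gather*}
(GL_1,\CC),\qquad (GL_2,S^3\CC^2),\\
(SL_3\times GL_2,S^2\CC^3\otimes\CC^2),\qquad (SL_5\times GL_4,\Lambda^2\CC^5\otimes\CC^4).
\end{gather*}
Each of these has the least dimension in its castling class. Modulo the kernel of the action, their generic stabilizers are $1$, $\Sym_3$, $\Sym_4$ and $\Sym_5$.
\end{thm}

\subsection{Reduction via maximal subgroups}

\begin{lem}\label{lem:ops}
Let $(D,A,C)$ be an open triple with codimensions $p,q$, and let $K=A\cap C$.
\begin{itemize}
\item[\rm(i)] If $D=AC$, in particular if $A$ or $C$ is normal, then $\pi_0(K)$ is abelian.
\item[\rm(ii)] Let $M\supseteq C$ be a connected subgroup and $A_1=(A\cap M)^\circ$. Then $(D,A,M)$ and $(M,A_1,C)$ are open triples, and $\dim M/A_1=p$. The group $\pi_0(A_1\cap C)$ is normal in $\pi_0(K)$, and the quotient embeds in $\pi_0(A\cap M)$.
\item[\rm(iii)] Let $C'$ be a conjugate of $C$, and let $S\subseteq A\cap C'$ be a torus without nonzero fixed vectors in $\fd/(\fa+\fc')$. Then the centralizers $(Z_D(S),Z_A(S),Z_{C'}(S))$ form an open triple.
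\end{itemize}
The new triples in {\rm(ii)} and {\rm(iii)} have codimensions at most $p$ and $q$ respectively.
\end{lem}

\begin{proof}
(i) The product map $A\times C\to D$ is a principal $K$-bundle with connected total space. So the abelian group $\pi_1(D)$ maps onto $\pi_0(K)$. If one factor is normal, then $AC$ is an open subgroup and equals $D$.

(ii) We have $\mathfrak m=(\fa\cap\mathfrak m)+\fc$ and $\mathfrak m/(\fa\cap\mathfrak m)\cong\fd/\fa$. The kernel of $K\to\pi_0(A\cap M)$ is $A_1\cap C$.

(iii) Centralizers of tori in connected groups are connected. Taking $S$-invariants is exact, so $\fd^S=\fa^S+(\fc')^S$. The codimensions are $\dim(\fd/\fa)^S$ and $\dim(\fd/\fc')^S$.
\end{proof}

We prove the two assertions of Theorem \ref{thm:alg} together. For the first, let $\cX$ be the class of groups solvable by quintics, and consider all open triples. For the second, let $\cX$ be the class of finite solvable groups, and consider the open triples with small codimensions. Both families of triples are stable under the operations of Lemma \ref{lem:ops}.

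Suppose that the family contains a triple $(D,A,C)$ with $\pi_0(K)\notin\cX$, where $K=A\cap C$. Choose it with $\dim D$ minimal, and then with $\dim A+\dim C$ maximal. We keep this triple until the end of the proof.

\begin{pro}\label{pro:prim}
The center of $D$ is finite and, up to exchanging $A$ and $C$, one of the following holds.
\begin{itemize}
\item[\rm(I)] $D=A\ltimes V$, where $A$ is reductive and $V$ is an irreducible $A$-module with finite kernel, and $C$ is conjugate to $A$.
\item[\rm(II)] $\fd$ is simple, $C$ is a maximal parabolic subgroup, and $A$ is a semisimple maximal connected subgroup.
\end{itemize}
\end{pro}

\begin{proof}
By Lemma \ref{lem:ops}(i), $D\ne AC$. By Lemma \ref{lem:ops}(ii) and the choice of the triple, $A$ and $C$ are maximal among proper connected subgroups.

Let $N\ne1$ be a connected normal subgroup. If $N\subseteq A\cap C$, then $D/N$ gives a smaller counterexample. If $N$ lies in exactly one of $A$ and $C$, then $D=AC$ by maximality of the other. So $N$ lies in neither, and $D=AN=CN$. In particular $N$ is not central, since otherwise $C$ would be normal. Thus the center is finite.

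Suppose that $D$ is not semisimple. Then its unipotent radical is nontrivial. Let $V$ be a minimal nontrivial normal subgroup of $D$ in the center of that radical. The group $A\cap V$ is connected and normal in $D=AV$, so it is trivial. The kernel of $A$ on $V$ is normal in $D$, so it is finite. Since $V$ is irreducible, $A$ is reductive. The same holds for $C$. Hence $A$ and $C$ are Levi subgroups of $D$, and they are conjugate.

Suppose that $D$ is semisimple. A maximal connected subgroup is then parabolic or semisimple. The groups $A$ and $C$ are not both parabolic, because an intersection of two parabolic subgroups is connected. They are not both semisimple, by Theorem \ref{thm:red}(i). Finally, a maximal parabolic subgroup contains all simple factors but one, so $\fd$ is simple.
\end{proof}

\subsection{Reduction via centralizers of tori}

Put $X=D/C$. It is the module $V$ in case (I), and a flag variety of Picard number one in case (II). In both cases $X$ is simply connected, and the complement of any nonempty hypersurface in $X$ is affine. The reductive group $A$ has the open orbit $A/K$ in $X$. Put
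\[
\delta=\dim A-\dim X=\dim K .
\]
The next proof passes to the fixed points of a subgroup of a stabilizer, in the spirit of Luna and Richardson \cite{LR}. The way of producing a closed orbit is that of Dadok and Kac \cite{DK}.

\begin{pro}\label{pro:torus}
The group $K^\circ$ is a torus, and each of its nontrivial subtori that is normal in $K$ has dimension at least $4$. Moreover,
\begin{equation}\label{eq:delta}
\delta=0,\qquad\text{or}\qquad 4\le\delta\le\rk A\ \text{ and the Weyl group of $A$ is not solvable.}
\end{equation}
\end{pro}

\begin{proof}
Let $\Sigma$ be the union of the components of codimension one of the complement of $A/K$. If $\Sigma$ were empty, $A/K$ would be simply connected and $K$ would be connected. So $Y=X\setminus\Sigma$ is affine, and $Y\cong A\times_RW$ by Theorem \ref{thm:red}(ii). The open orbit meets $W$ in an $R$-orbit $W'$, whose stabilizers are conjugate to $K$. The complement of $W'$ has codimension at least two, so $W'$ is connected and simply connected. Hence $R^\circ$ is transitive on $W'$, and
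\[
\pi_0(K)\cong\pi_0(R).
\]

Suppose that $R^\circ$ is not a torus. Choose a maximal torus $T_R$ and a Borel subgroup of $R^\circ$ containing it. Their common normalizer $N$ in $R$ meets every component of $R$, and acts on $T_R$ through a finite group. Let $S$ be the identity component of the group of $N$-fixed points in $T_R$. It contains the one-parameter subgroup given by the sum of the positive coroots. So $S\ne1$, and no root of $R^\circ$ is trivial on $S$.

We claim that $W^S=0$. Otherwise some weight $\mu$ of $T_R$ in $W$ is trivial on $S$. Let $\mu_1,\dots,\mu_r$ be its $N$-orbit. The sum $\sum\mu_i$ is $N$-invariant and vanishes on the $N$-fixed vectors of $\mathfrak t_R$, so it is zero. Choose an invariant Hermitian product for which the weight spaces are orthogonal. Let $w=\sum w_i$, where $w_i$ is a unit vector of weight $\mu_i$. For $x\in\mathfrak t_R$ we have $\langle xw,w\rangle=\sum\mu_i(x)=0$. For a root vector $x$, the vector $xw$ has nontrivial $S$-weight, so it is orthogonal to $w$. By Theorem \ref{thm:red}(iii), the orbit $R^\circ w$ is closed. An invariant polynomial then separates it from $0$, which contradicts the density of $W'$. This proves the claim.

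Let $C'$ be the stabilizer in $D$ of the point $[1,0]\in A\times_RW$. Then $A\cap C'=R$ and $\fd/(\fa+\fc')\cong W$. Since $Z_D(S)\ne D$, Lemma \ref{lem:ops}(iii) and minimality give $\pi_0(Z_R(S))\in\cX$. But $Z_R(S)\supseteq N$ maps onto $\pi_0(R)$, a contradiction. So $R^\circ$ is a torus. Its simply connected orbit $W'$ is then a point. Thus $W=0$, and $K$ is conjugate to $R$.

Now let $S\ne1$ be a subtorus of $K^\circ$ that is normal in $K$. Lemma \ref{lem:ops}(iii) with $C'=C$ gives $\pi_0(Z_K(S))\in\cX$. Hence the finite group $K/Z_K(S)$ is not solvable. It embeds in $GL_{\dim S}(\mathbb Z)$, and finite subgroups of $GL_3(\mathbb Z)$ have order dividing $48$. So $\dim S\ge4$. It also embeds in $N_A(S)/Z_A(S)$, which is a subquotient of the Weyl group of $A$. Taking $S=K^\circ$ gives \eqref{eq:delta}.
\end{proof}

\subsection{The remaining cases}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
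We derive a contradiction in each case of Proposition \ref{pro:prim}. In case (II) we may replace $D$ by an isogenous group.

\smallskip
\textbf{Case 1: case (I), or $D=SL(V)$.}
In case (I) we apply Theorem \ref{thm:SK} to the module $V$. If $D=SL(V)$, then $X$ is a Grassmannian of $k$-planes, and $A$ is irreducible because it lies in no proper parabolic subgroup. We then apply Theorem \ref{thm:SK} to $(A\times GL_k,V\otimes\CC^k)$, whose generic stabilizer is $K$. In both cases $\delta\le2$, so $\delta=0$ by \eqref{eq:delta}, and $K$ is solvable by quintics.

Since $K$ is not solvable, the module is in the castling class of $\Lambda^2\CC^5\otimes\CC^4$. In case (I) this gives $p=q=\dim V\ge40$. Now let $D=SL(V)$. Castling preserves the tensor factor $\Lambda^2\CC^5$ up to duality. So $A$ has a factor $SL_5$, and $\dim V\ge10$. Hence $q=\dim A\ge24$, $p=\dim C\ge q$ and $p+q=\dim D\ge99$. In neither case is $(p,q)$ small, so the triple is a counterexample to neither assertion.

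\smallskip
\textbf{Case 2: $D$ is exceptional.}
The table gives the possible values of $\dim X$. It also lists, with their dimensions, the semisimple maximal connected subgroups whose dimension is at least the least of these values \cite{BdS,Dy}.
\[
\begin{array}{c|l|l}
D&\dim X&A\ (\dim A)\\ \hline
\ty G_2&5&\ty A_2\,(8),\ \ty A_1^2\,(6)\\
\ty F_4&15,20&\ty B_4\,(36),\ \ty C_3\ty A_1\,(24),\ \ty G_2\ty A_1\,(17),\ \ty A_2^2\,(16)\\
\ty E_6&16,21,25,29&\ty F_4\,(52),\ \ty A_5\ty A_1\,(38),\ \ty C_4\,(36),\ \ty A_2^3\,(24),\ \ty G_2\ty A_2\,(22)\\
\ty E_7&27,33,42,47,50,53&\ty D_6\ty A_1\,(69),\ \ty A_7\,(63),\ \ty F_4\ty A_1\,(55),\ \ty A_5\ty A_2\,(43),\ \ty G_2\ty C_3\,(35)\\
\ty E_8&57,78,83,92,&\ty E_7\ty A_1\,(136),\ \ty D_8\,(120),\ \ty E_6\ty A_2\,(86),\ \ty A_8\,(80),\\
&97,98,104,106&\ty G_2\ty F_4\,(66)
\end{array}
\]
The only entry compatible with \eqref{eq:delta} is $\ty E_6\ty A_2\subset\ty E_8$ with $\dim X=78$ and $\delta=8$. Then $K^\circ$ is a maximal torus of $D$. So $A\cap C$ contains a Borel subgroup of $A$, which contradicts Proposition \ref{pro:torus}.

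\smallskip
In the other cases $D=Sp(V)$ with $n=\dim V\ge4$, or $D=SO(V)$ with $n\ge7$. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. The group $C$ is the stabilizer of an isotropic subspace $U$ of dimension $k$, where $k\ne n/2-1$ if $\epsilon=-1$. We have
\[
\dim X=d(k):=\tfrac12k(2n-3k+\epsilon)\ge n-2 .
\]
Write $I(M)$ for the connected isometry group of an orthogonal or symplectic space $M$. Since $A$ is maximal and fixes no nonzero isotropic subspace, there are three possibilities \cite{Dy}.

\smallskip
\textbf{Case 3: $V=V_1\perp V_2$ and $A=I(V_1)\times I(V_2)$.}
Let $h\in K$ have odd order. Its principal logarithm is skew-adjoint and is a polynomial in $h$. So it preserves $V_1$, $V_2$ and $U$, and belongs to $\fk$. Thus $h\in K^\circ$. Every component of $K$ contains an element of finite order, so $\pi_0(K)$ is a $2$-group. This is a contradiction.

\smallskip
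\textbf{Case 4: $V=V_1\otimes V_2$ and $A$ is the image of $I(V_1)\times I(V_2)$.}
Let $a=\dim V_1\le b=\dim V_2$, where an orthogonal factor has dimension at least $3$. We replace $K$ by its preimage in $I(V_1)\times I(V_2)$.

Let $N\subseteq V_2$ be the orthogonal of the smallest subspace $V_2'$ with $U\subseteq V_1\otimes V_2'$. Then $\dim N\ge b-ak$. The pointwise stabilizer of $V_2'$ in $I(V_2)$ is normal in $K$. Its Lie algebra is $S^2N$ if $V_2$ is symplectic, and $\Lambda^2N$ if $V_2$ is orthogonal. By Proposition \ref{pro:torus}, it has no nonzero nilpotent elements and is not one-dimensional. Now $v^2$ is nilpotent in the symplectic case. In the orthogonal case $v\wedge w$ is nilpotent if $v$ is isotropic and orthogonal to $w$, and such independent vectors exist in $N$ if $\dim N\ge3$. Therefore
\begin{equation}\label{eq:bak}
b\le ak\ \text{ if $V_2$ is symplectic},\qquad b\le ak+1\ \text{ if $V_2$ is orthogonal}.
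\end{equation}

\emph{Suppose $a\ge3$ and $k=1$.} By \eqref{eq:bak}, either $b=a$, or $b=a+1$ and $V_2$ is orthogonal. We find $\delta=2-a$ for two orthogonal factors, $\delta=1$ for factors of different types, and $\delta=a+2>\rk A$ for two symplectic factors. All of these contradict \eqref{eq:delta}.

\emph{Suppose $a\ge3$ and $k\ge2$.} We show that $\delta<0$. For $(a,b)=(3,3)$ we have $\dim A=6<n-2$. For $(a,b)=(3,4)$ we have $\dim A\le13$ and $d(k)\ge15$. Otherwise $ab\ge15$. Put
\[
f(t)=t(2ab-3t-1),\qquad m=a(a+1)+b(b+1),\qquad k_0=\max\big(2,\tfrac{b-1}a\big).
\]
Then $2\delta\le m-f(k)$ and $k_0\le k\le ab/2$. Since $k_0\le(ab-2)/6$, we have $f(ab/2)\ge f(k_0)$. So $f(k)\ge f(k_0)$ by concavity. If $b\le2a+1$, then $m-f(k_0)=m-4ab+14$. This is convex in $b$, and it is negative for $b=2a+1$, for $b=a\ge4$, and for $(a,b)=(3,5)$. If $b>2a+1$, then $b\ge8$ and
\[
f(k_0)\ge\tfrac53b(b-1)>\tfrac14(b^2-1)+b(b+1)\ge m .
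\]

\emph{Suppose $a=2$,} and put $j=b-k$. If $V_2$ is symplectic, then $b\ge4$, $j\ne1$, $j\le b/2$, and
\[
\delta=3+b-bj+\tfrac12(3j^2-j).
\]
For $j=0$ this exceeds $\rk A$. It is convex in $j$, with values $8-b$ at $j=2$ and $3+3b/4-b^2/8$ at $j=b/2$. Hence $b\le8$. The Weyl group of $A$ is then solvable, so $\delta=0$, which forces $(b,k)=(8,6)$. If $V_2$ is orthogonal, then $0\le j\le(b+1)/2$ and
\[
\delta=3-b-bj+\tfrac12(3j^2+j).
\]
The values at the two endpoints are $3-b$ and $(29-4b-b^2)/8$. Hence $b=3$, and \eqref{eq:delta} forces $(b,k)=(3,3)$ and $\delta=0$.

In these two cases $K$ is finite. For $\xi\in V_1^*$, pull back the form of $V_2$ along $\xi\otimes1:U\to V_2$. Take the Pfaffian if $k=6$ and the determinant if $k=3$. This gives a binary sextic in $\xi$, defined by $U$ up to a scalar. It is nonzero for the isotropic subspace $e\otimes V_2''$, where $e\ne0$ and $V_2''\subseteq V_2$ is nondegenerate of dimension $k$. So it is nonzero on the open orbit. Thus the image of $K$ in $PGL(V_1)$ has an orbit of at most six points on the projective line. This image is not icosahedral, so it is solvable. If $(1,g)\in K$, then $g-g^{-1}\in\fk=0$, so $g^2=1$. Hence $K$ is solvable, a contradiction.

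\smallskip
\textbf{Case 5: $\fa$ is simple and $V$ is irreducible.}
If $\fa=\fsl_2$, then $\dim X\le3$. So $D=Sp_4$, $K$ is finite, and $X$ is $\mathbb P(S^3\CC^2)$ or a quadric in $\mathbb P(S^4\CC^2)$. Again $K$ has an orbit of fewer than twelve points on the projective line, and is solvable.

Let $\rk A\ge2$. The module $V$ is self-dual, $A\ne D$, and $n\le\dim A+2$. The modules with these properties are the following, by Weyl's dimension formula or by the tables in \cite{Lub}. The last column lists all pairs $(k;\delta)$ with $\delta=\dim A-d(k)\ge0$.
\[
\begin{array}{l|l|r|l}
A&n&\epsilon&(k;\delta)\\ \hline
\text{any}&\dim A\ \text{(adjoint)}&-1&(1;2);\ \text{also $(4;2)$ for $\ty A_2$ and $(5;0)$ for $\ty B_2$}\\
\ty C_r,\ r\ge3&2r^2-r-1&-1&(1;2r+3);\ \text{also $(2;0)$ and $(7;0)$ for $r=3$}\\
\ty A_5&20&1&(1;16),\ (2;0)\\
\ty C_3&14&1&(1;8)\\
\ty B_3&8&-1&(1;15),\ (2;12),\ (4;15)\\
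\ty B_4&16&-1&(1;22),\ (2;11),\ (3;3),\ (8;8)\\
\ty B_5&32&1&(1;24)\\
\ty B_6&64&1&(1;15)\\
\ty D_6&32&1&(1;35),\ (2;7)\\
\ty G_2&7&-1&(1;9),\ (2;7),\ (3;8)\\
\ty F_4&26&-1&(1;28),\ (2;7)\\
\ty E_7&56&1&(1;78),\ (2;26)
\end{array}
\]
Only the four entries with $\delta=0$ satisfy \eqref{eq:delta}. In each of them $K$ is finite.

\smallskip
\textbf{Case 5.1: the two entries with $k=2$.}
We show that a generic pair of vectors of $V$ has an infinite stabilizer. By semicontinuity every pair then does, which contradicts the finiteness of $K$.

A generic vector of $\Lambda^3\CC^6$ is fixed by $SL(M_1)\times SL(M_2)$ for a splitting $\CC^6=M_1\oplus M_2$ into $3$-spaces. Under this group, a second vector consists of two scalars and maps $x_1:M_1\to M_2$, $x_2:M_2\to M_1$. It is fixed by $(g,x_1gx_1^{-1})$ whenever $g\in SL(M_1)$ commutes with $x_2x_1$.

For $\ty C_3$, the module $V$ consists of the traceless self-adjoint operators on a symplectic space $V_6$ of dimension six. A generic one has three eigenplanes $M_i$, and is fixed by $\prod SL(M_i)$. A second vector consists of scalars and maps $x_i:M_i\to M_{i+1}$, with $i\in\mathbb Z/3$. In the same way, it is fixed by a copy of the centralizer of $x_3x_2x_1$ in $SL(M_1)$.

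\smallskip
In the last two entries $U$ is a Lagrangian subspace of an orthogonal space. The tangent space $\Lambda^2U^*$ of $X$ is isomorphic to the self-dual module $\fa$. So, as $K$-modules,
\begin{equation}\label{eq:lag}
V\cong U\oplus U^*,\qquad \fa\cong\Lambda^2U .
\end{equation}
Let $K_1$ be the kernel of the determinant of $K$ on $U$. We show that only one odd prime can divide $|K_1|$. Then $K$ is solvable by Burnside's theorem, which is the required contradiction.

Let $h\in K_1$ have odd prime order $\ell$, and fix a primitive $\ell$-th root of unity $\zeta$. If $h$ has eigenvalues $\zeta^{u_1},\dots,\zeta^{u_m}$ on a module $M$, we call the $u_i\in\mathbb F_\ell$ its exponents, and put $s_j(M)=\sum u_i^j$. Suppose $s_1(M)=0$, and abbreviate $s_j(M)$ to $\sigma_j$. Expanding $(u_i+u_{i'})^j$ shows that the power sums of degrees $2,3,4,6$ of $\Lambda^2M$ (upper sign) and $S^2M$ (lower sign) are
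\begin{equation}\label{eq:pow}
(m\mp2)\sigma_2,\quad (m\mp4)\sigma_3,\quad (m\mp8)\sigma_4+3\sigma_2^2,\quad (m\mp32)\sigma_6+15\sigma_2\sigma_4+10\sigma_3^2 .
\end{equation}
From now on $s_j=s_j(U)$, so that $s_1=0$.

\smallskip
\textbf{Case 5.2: $\ty B_2$ with $k=5$.}
Here $\Lambda^2U\cong U\oplus U^*$. So \eqref{eq:pow} gives $s_2=s_3=0$ and $5s_4=0$. Since $h$ fixes a nonzero vector of $V=\fa$, at most four exponents of $U$ are nonzero. If $\ell>5$, Newton's identities show that all of them vanish, which is impossible. If $\ell=3$, then $s_1=s_2=0$ forces the exponents $0,0,u,u,u$ with $u\ne0$. The fixed spaces of $h$ in $\Lambda^2U$ and $U\oplus U^*$ then have dimensions $1$ and $4$, which is also impossible. Hence $\ell=5$.

\smallskip
\textbf{Case 5.3: $\ty C_3$ with $k=7$.}
Lift $h$ to an element of order $\ell$ in $Sp(V_6)$, with exponents $\pm x_1,\pm x_2,\pm x_3$. Put $t_j=s_j(V_6)$ and $y_i=x_i^2$. Now \eqref{eq:lag} reads
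\[
\Lambda^2V_6\cong\CC\oplus U\oplus U^*,\qquad S^2V_6\cong\Lambda^2U .
\]
In degree $2$ we get $4t_2=2s_2$ and $8t_2=5s_2$. So $s_2=t_2=0$ and $y_1+y_2+y_3=0$.

If $\ell=3$, it follows that all $x_i$ are nonzero. The fixed spaces in $\Lambda^2V_6$ and $S^2V_6$ then both have dimension $9$. So $U$ has four zero exponents, and the other three are equal because $s_1=0$. The fixed space in $\Lambda^2U$ has dimension $6\ne9$. Hence $\ell\ge5$.

Degree $3$ now gives $s_3=0$. Degree $4$ gives $-2t_4=2s_4$ and $14t_4=-s_4$. Degree $6$ gives $-26t_6=2s_6$ and $38t_6=-25s_6$. Therefore
\[
13t_4=0,\qquad 7\cdot41\,t_6=0,\qquad\text{and}\qquad t_6=6y_1y_2y_3 .
\]
If $\ell=13$, then $t_6=0$. Replacing $h$ by a power, we may take $(x_1,x_2,x_3)=(1,5,0)$. The exponents of $U$ are then $0,1,1,5,5,4,6$ up to signs. The fixed space has dimension at most $2$ in $\Lambda^2U$ and dimension $5$ in $S^2V_6$, which is impossible. So $\ell\ne13$ and $t_4=0$. Then $y_1,y_2,y_3\in\mathbb F_\ell$ are the three cube roots of their product, which is nonzero because $h\ne1$. Thus $\ell\equiv1\pmod3$ and $\ell$ divides $7\cdot41$. Hence $\ell=7$. This completes the proof.
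\end{proof}

\begin{rmk}
If a connected group $A$ has a dense orbit $Av$ in a module $V$, then $(A\ltimes V,A,vAv^{-1})$ is an open triple. So Theorem \ref{thm:alg} covers all prehomogeneous vector spaces of connected groups, as well as dense orbits on flag varieties. In none of these can the component group of the generic stabilizer map onto $\Sym_n$ with $n\ge6$. In this sense the construction of \cite{WY} has no analogue in higher degree.
\end{rmk}

\section{Integration of relative Rota-Baxter operators}

In this section we apply Theorem \ref{thm:alg} to Lie algebras that need not be algebraic. We begin by recalling the objects involved.

\begin{defi}[\cite{GLS,JSZ1}]
Let $\phi:\g\to\mathrm{Der}(\h)$ be a homomorphism of Lie algebras. A linear map $B:\h\to\g$ is a \emph{relative Rota-Baxter operator} (of weight $1$) if
\[
[B(u),B(v)]=B\big(\phi(B(u))v-\phi(B(v))u+[u,v]\big),\qquad u,v\in\h .
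\]
We then call $(\g,\h,\phi,B)$ a \emph{relative Rota-Baxter Lie algebra}, and omit the word ``relative'' when $\h=\g$ and $\phi=\mathrm{ad}$. Let $G,H$ be the simply connected groups, and let $\Phi$ integrate $\phi$. The operator $B$ is \emph{integrable} if it is the differential of a map $\cB:H\to G$ with $\cB(h)\cB(h')=\cB\big(h\,\Phi(\cB(h))h'\big)$.
\end{defi}

Operators of weight $0$ are the case of abelian $\h$. The graph $\fe=\{(B(u),u)\}$ is a subalgebra of $\g\ltimes\h$. Let $E$ be its simply connected group, and write the homomorphism $E\to G\ltimes H$ as $e\mapsto(F(e),J(e))$. The map $J$ is invertible near the identity, and the local operator of \cite{JSZ1} is
\[
\cB=F\circ J^{-1}.
\]
The graph of a global operator is a simply connected group with Lie algebra $\fe$. So $B$ is integrable exactly when $J$ is bijective; compare \cite[Section 2]{JSZ2}.

We regard a \emph{matched pair} as a Lie algebra $\fd=\fa\oplus\fc$ which is the vector space direct sum of two subalgebras. Let $\Xi_1:\tilde A\to\tilde D$ and $\Xi_2:\tilde C\to\tilde D$ be the homomorphisms of the simply connected groups, and put $\Upsilon(a,c)=\Xi_1(a)\Xi_2(c)$. To $B$ we attach the matched pair
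\begin{equation}\label{eq:mp}
\fd=\fe\ltimes\h,\qquad \fa=\{((B(u),u),u):u\in\h\},\qquad \fc=\fe\times0,
\end{equation}
where $\fe$ acts on $\h$ through $\g$. Unlike the matched pair used in \cite{JSZ2}, it has two summands of dimension $\dim\h$. Here $\tilde A=\tilde C=E$, $\tilde D=E\ltimes H$, and
\begin{equation}\label{eq:ups}
\Xi_1(e)=(e,J(e)),\qquad \Xi_2(e)=(e,1),\qquad \Upsilon(e,e')=(ee',J(e)).
\end{equation}

Now let $\fd=\fa\oplus\fc\subseteq\gl_N(\CC)$ be any matched pair of matrices. Let $D,A,C$ be the connected Lie subgroups of $GL_N(\CC)$, let $\bar D,\bar A,\bar C$ be their Zariski closures, and put $K=\bar A\cap\bar C$. We use Chevalley's theorem that $[\bar\fa,\bar\fa]=[\fa,\fa]$, and likewise for $\fc$ and $\fd$ \cite[\S7]{Bo}.

\begin{lem}\label{lem:hull}
The triple $(\bar D,\bar A,\bar C)$ is open and $K^\circ$ is commutative. The group $\pi_0(K)$ is solvable by quintics, and it is solvable if $(\dim\fa,\dim\fc)$ is small.
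\end{lem}

\begin{proof}
The orbit $\bar A\bar C$ contains a neighborhood of $1$ in $D$. So it is Zariski dense, hence open, in $\bar D$. We have $[\fk,\fk]\subseteq[\fa,\fa]\cap[\fc,\fc]=0$. By Theorem \ref{thm:alg}, $\pi_0(K)$ is solvable by quintics.

Let $N'=[\bar D,\bar D]$, whose Lie algebra is $\fn=[\fd,\fd]$. Apply Lemma \ref{lem:ops}(ii) with $M=\bar CN'$. Then apply it to $(M,A_1,\bar C)$, with the two sides exchanged and the intermediate subgroup $A_1N'$. Both intermediate subgroups are normal, so by Lemma \ref{lem:ops}(i) each step changes the component group only by an abelian quotient. The last triple has codimensions
\[
\dim\fn/(\fn\cap\bar\fa)\le\dim\fc,\qquad \dim\fn/(\fn\cap\bar\fc)\le\dim\fa .
\]
The second assertion of Theorem \ref{thm:alg} applies to it.
\end{proof}

\subsection{Integration via coverings}

\begin{defi}
The \emph{monodromy group} of a matched pair is the discrete group
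\[
\Gamma=\{(a,c)\in\tilde A\times\tilde C:\ \Xi_1(a)=\Xi_2(c)\}.
\]
The monodromy group of $B$ is that of \eqref{eq:mp}. By \eqref{eq:ups} it is the subgroup $J^{-1}(1)$ of $E$.
\end{defi}

The next proposition explains the name. It is a standard open orbit argument; for left-symmetric algebras see \cite{He}. For $x\in\tilde D$, put $\Delta(x)=\det(\pr_\fc\circ\Ad_x|_\fc)$.

\begin{pro}\label{pro:cover}
The map $\Upsilon$ is the universal covering of $\{\Delta\ne0\}\subseteq\tilde D$, with deck group $\Gamma$. It is a bijection onto $\tilde D$ if and only if $\Gamma=1$.
\end{pro}

\begin{proof}
Let $\tilde A\times\tilde C$ act on $\tilde D$ by $(a,c)x=\Xi_1(a)x\Xi_2(c)^{-1}$. The orbit of $x$ is open if and only if $\fa+\Ad_x\fc=\fd$, that is, $\Delta(x)\ne0$. The set $\{\Delta\ne0\}$ is connected because $\Delta$ is holomorphic. So it is the single orbit $(\tilde A\times\tilde C)/\Gamma$. If $\Delta$ has no zeros, this orbit is simply connected and $\Gamma=1$. Otherwise $\Delta$ has nonzero winding number along a small loop around its zero set, so $\Gamma\ne1$.
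\end{proof}

By \eqref{eq:ups}, the map $J$ is therefore the universal covering of $\{h\in H:\Delta(1,h)\ne0\}$. So $\cB$ continues analytically along every path in this set, and $B$ is integrable if and only if its monodromy group is trivial.

\begin{thm}\label{thm:mon}
The monodromy group $\Gamma$ of a matched pair has an abelian normal subgroup $\Gamma_0$ of finite index such that $\Gamma/\Gamma_0$ is solvable by quintics. If $(\dim\fa,\dim\fc)$ is small, then $\Gamma$ is solvable. In particular, the monodromy group of a relative Rota-Baxter operator with $\dim\h<40$ is solvable.
\end{thm}

\begin{proof}
Embed $\fd$ in $\gl_N(\CC)$ by Ado's theorem. Sending $(a,c)$ to the common image of $a$ and $c$ defines a homomorphism $\Gamma\to K$. Let $\Gamma_0$ be the preimage of $K^\circ$. By Lemma \ref{lem:hull}, it suffices to show that $\Gamma_0$ is abelian.

Since $\fa$ is an ideal of $\bar\fa$, the group $K^\circ$ acts on $\fa$, and hence on $\tilde A$. Let $a\in\tilde A$ have its image in the commutative group $K^\circ$. Its $K^\circ$-orbit is connected and lies in a fiber of the covering $\tilde A\to A$, so it is a point. Hence any two such elements of $\tilde A$ commute. The same holds in $\tilde C$.
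\end{proof}

\subsection{Integration via elementary functions and quintics}

\begin{defi}
Let $\cF\supseteq\CC$ be a field of meromorphic functions on a connected complex manifold $\Omega$. A \emph{tower} over $\cF$ is a chain $\cF=\cF_0\subseteq\dots\subseteq\cF_r$ of fields of meromorphic functions on a nonempty connected open subset of $\Omega$, where $\cF_i=\cF_{i-1}(f_i)$ and $f_i$ is
\begin{itemize}
\item[(a)] an exponential, a logarithm or a radical of an element of $\cF_{i-1}$, or
\item[(b)] a root of a polynomial of degree five over $\cF_{i-1}$.
\end{itemize}
A function is \emph{quintic-elementary} over $\cF$ if its restriction lies in a tower. It is \emph{elementary} over $\cF$ if steps of type (a) suffice.
\end{defi}

Radicals can of course be written with exponentials and logarithms. As in \cite{Kh}, arbitrary algebraic functions are not counted as elementary.

\begin{thm}\label{thm:closed}
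Let $\fd=\fa\oplus\fc\subseteq\gl_N(\CC)$ be a matched pair, and let $a:\Omega\to A$ and $c:\Omega\to C$ be holomorphic maps. If $\cF$ contains the entries of the product $ac$, then the entries of $a$ and $c$ are quintic-elementary over $\cF$. They are elementary if $\dim\fd<80$, or if one summand has dimension less than $24$. If $\fa$ and $\fc$ are algebraic, then radicals and quintics suffice.
\end{thm}

\begin{proof}
The product map $\bar A\times\bar C\to O:=\bar A\bar C$ is a $K$-torsor for the action $(x,y)z=(xz,z^{-1}y)$. It factors through $O'=(\bar A\times\bar C)/K^\circ$, and $O'\to O$ is a $\pi_0(K)$-torsor. We regard $(a,c)$ as a point over the field of all meromorphic functions on $\Omega$. Its image in $O$ is defined over $\cF$. So its image in $O'$ is defined over a finite Galois extension $\cF'$ of $\cF$, which consists of meromorphic functions and whose Galois group is a subgroup of $\pi_0(K)$.

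A cyclic extension is generated by a radical, and an extension with group $\Alt_5$ is the splitting field of a quintic. By Lemma \ref{lem:hull}, $\cF'$ is therefore reached by a tower of radicals and quintics, and by radicals alone in the small case. If $\fa$ and $\fc$ are algebraic, then $K^\circ=1$ and we are done. In general we show that $a$ and $c$ are elementary over $\cF'$.The group $K^\circ$ is a product of copies of $\mathbb G_m$ and $\mathbb G_a$. By Hilbert's Theorem 90, the fiber of $\bar A\times\bar C$ over our point of $O'(\cF')$ has an $\cF'$-point $(a',c')$. After shrinking $\Omega$ to a ball, we may write
\[
a=a'\exp\xi,\qquad c=\exp(-\xi)\,c',\qquad \xi:\Omega\to\fk\ \text{holomorphic}.
\]
The group $\bar A/[\bar A,\bar A]$ is also a product of copies of $\mathbb G_m$ and $\mathbb G_a$, and its Lie algebra is $\bar\fa/[\fa,\fa]$. Write the image of $a'$ in this group as $\exp\eta$. The coordinates of $\eta$ are elements of $\cF'$ or logarithms of such elements. The image of $a$ is $\exp(\eta+\xi)$. Since $a^{-1}da$ takes values in $\fa$, the function $\eta+\xi$ is constant modulo $\fa$. So the class of $\xi$ modulo $\fa$ is elementary over $\cF'$.

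In the same way, the class of $\xi$ modulo $\fc$ is elementary. As $\fa\cap\fc=0$, the linear map $\fk\to\bar\fa/\fa\oplus\bar\fc/\fc$ is injective, so $\xi$ itself is elementary. Since $\fk$ is commutative, the entries of $\exp\xi$ are polynomials in the coordinates of $\xi$ and in exponentials of linear forms in $\xi$. This proves the theorem.
\end{proof}

\begin{thm}\label{thm:RB}
Let $(\g,\h,\phi,B)$ be a relative Rota-Baxter Lie algebra, and let $h:\Omega\to H$ be a holomorphic map into the domain of $\cB$, for instance the inclusion of this domain. Let $\cF$ be generated by the entries of $h$ in the holomorphic representations of $H$. For every holomorphic representation $\rho$ of $G$, the entries of $\rho(\cB(h))$ are quintic-elementary over $\cF$. They are elementary if $\dim\h<40$.
\end{thm}

\begin{proof}
Consider the matched pair \eqref{eq:mp}, of dimension $2\dim\h$. Choose a faithful representation of $\fd$ having $\rho_*\circ\pr$ as a direct summand, where $\pr:\fd\to\fe\to\g$ is the projection. Put $e=J^{-1}(h)$. By \eqref{eq:ups}, $\Xi_1(e)\Xi_2(e^{-1})=(1,h)$, and the entries of this product lie in $\cF$. One diagonal block of $\Xi_1(e)$ is $\rho(F(e))=\rho(\cB(h))$. Now apply Theorem \ref{thm:closed}.
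\end{proof}

\section{Integration, Poisson-Lie groups and Lax equations}

In this section we apply the closed formulas to the two classical factorization problems. Let $(\g,\g^*)$ be a Lie bialgebra with simply connected groups $G$ and $G^*$. Its double $\fd=\g\oplus\g^*$ is a matched pair. The dressing transformations are defined near the identity by rewriting $ug=g'u'$ in the double group, where $g,g'\in G$ and $u,u'\in G^*$ \cite{LW}.

If the bialgebra is factorizable, then $r_-\circ(r_+-r_-)^{-1}$ is a Rota-Baxter operator \cite{LS}. Its map $J$ is $u\mapsto R_+(u)R_-(u)^{-1}$, where $R_\pm:G^*\to G$ integrate $r_\pm$ \cite[Section 3]{JSZ2}. Theorems \ref{thm:mon} and \ref{thm:closed} therefore give the following.

\begin{cor}
In any faithful representation of $\fd$, the entries of $g'$ and $u'$ are quintic-elementary functions of the entries of $g$ and $u$. They are elementary if $\dim\g<40$. In the factorizable case, $J:G^*\to G$ is the universal covering of the complement of a possibly empty hypersurface, and its deck group has the structure described in Theorem \ref{thm:mon}.
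\end{cor}

Now let $(\g,B)$ be a Rota-Baxter Lie algebra. Let $P:\g\to\g$ be an $\Ad$-equivariant polynomial map, such as the identity, or the gradient of an invariant polynomial with respect to an invariant scalar product. The associated Lax equation is
\begin{equation}\label{eq:lax}
\dot L=[L,B(P(L))].
\end{equation}

\begin{thm}\label{thm:lax}
Every solution of \eqref{eq:lax} is quintic-elementary over $\CC(t)$. It is elementary if $\dim\g<40$.
\end{thm}

\begin{proof}
We use the factorization formula of \cite{STS}, and recall its proof. Put $P_0=P(L(0))$ and $e(t)=J^{-1}(\exp tP_0)$. Let $g_-=F(e)$ and $g_+=J(e)F(e)=\exp(tP_0)g_-$. If $e^{-1}\dot e=(B(x),x)$, then
\[
g_-^{-1}\dot g_-=B(x),\qquad g_+^{-1}\dot g_+=B(x)+x .
\]
Hence $x=\Ad_{g_-^{-1}}P_0=P(\Ad_{g_-^{-1}}L(0))$, and $L(t)=\Ad_{g_-(t)^{-1}}L(0)$ solves \eqref{eq:lax}. Here $g_-(t)=\cB(\exp tP_0)$. In every representation, the entries of $\exp tP_0$ are exponential polynomials in $t$. So Theorem \ref{thm:RB} applies with $\rho=\Ad$.
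\end{proof}

\section{Examples}

In this section we first write down two non-integrable operators in closed form. We then show that quintics are needed, and that the bounds $24$, $40$ and $80$ are sharp.

\begin{ex}
Let $\g=\h=\CC$, $\phi(x)u=xu$ and $B=\mathrm{id}$. Then $J(x)=e^x-1$ and $\cB(u)=\log(1+u)$. The hypersurface is $\{-1\}$ and the monodromy group is $\mathbb Z$. This is the classical incomplete left-symmetric algebra. Over $\mathbb R$ or $\CC$, it shows that an invertible operator need not be integrable, a point raised in \cite[Section 2]{JSZ2}.
\end{ex}

\begin{ex}
Let $\g$ be spanned by $e_1=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $e_2=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The non-integrable operators of \cite[Section 4]{JSZ2} are given by $B(e_2)=ke_1+me_2$ and $B(e_1)=-\frac{m+1}kB(e_2)$, with $k\ne0$. Solving the equations of the subgroup computed there gives
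\[
\cB\begin{pmatrix}b&w\\0&b^{-1}\end{pmatrix}=\begin{pmatrix}s&\frac m{2k}(s-s^{-1})\\0&s^{-1}\end{pmatrix},\qquad s=\sqrt{\frac{2kw}b-m+\frac{m+1}{b^2}} .
\]
\end{ex}

For the remaining examples we need a classical fact that goes back to Liouville; see \cite{Kh}.

\begin{lem}\label{lem:liou}
Let $\cF=\CC(z_1,\dots,z_n)$, and let $\cF'$ be a finite Galois extension generated by elementary functions. Then its Galois group is solvable.
\end{lem}

\begin{proof}
The fields of a tower over $\cF$ are closed under partial derivatives. Suppose that $f_i$ is algebraic of degree $m$ over $\cF_{i-1}$. If $f_i$ is an exponential, then $f_i^m/\mathrm{Norm}(f_i)$ has zero derivatives. If it is a logarithm, then so does $mf_i-\mathrm{Tr}(f_i)$. Hence each step of type (a) is purely transcendental or cyclic. It follows that the groups $\mathrm{Gal}(\cF'\cF_i/\cF_i)$ form a subnormal series with cyclic factors, which ends in $1$.
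\end{proof}

\begin{ex}\label{ex:40}
Let $\g=\fsl_5\oplus\gl_4$ act by $\phi$ on the abelian Lie algebra $\h=\Lambda^2\CC^5\otimes\CC^4$. Both have dimension $40$. Take $v$ in the dense orbit; it can be chosen real. The map $x\mapsto\phi(x)v$ is a bijective cocycle, so its inverse $B:\h\to\g$ is a relative Rota-Baxter operator. The local operator is determined by
\[
\Phi(\cB(u))v=v+u .
\]
So the entries of $\cB(u)\in SL_5\times GL_4$ generate a Galois extension of the field of rational functions on $\h$, whose group is the stabilizer of $v$. By Theorem \ref{thm:SK}, this group and the monodromy group both map onto $\Sym_5$. The matrix coefficients of $H=\h$ are exponential polynomials. By Lemma \ref{lem:liou}, $\cB$ is not elementary. Thus the bounds $40$ and $80$ are sharp.
\end{ex}

\begin{ex}
Let $V=\Lambda^2\CC^5$. By Theorem \ref{thm:SK}, $SL_5$ has an open orbit on the $24$-dimensional Grassmannian of $4$-planes in $V$. Let $U$ be a point of this orbit, with stabilizers $K\subset SL_5$ and $\mathfrak p\subset\fsl(V)$. The quotient of $K$ by the center of $SL_5$ is $\Sym_5$, and
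\[
\fsl_{10}=\fsl_5\oplus\mathfrak p .
\]
Let $\pr$ be the projection to $\fsl_5$. Then $B=-\pr$ is a Rota-Baxter operator on $\fsl_{10}$. For $P(L)=L$, equation \eqref{eq:lax} is the equation of Toda type
\[
\dot L=[\pr(L),L].
\]
Choose a $K$-stable complement $U'$ of $U$, and let $L(0)=Z$ be a generic element of $\Hom(U,U')\subset\fsl(V)$. In the proof of Theorem \ref{thm:lax} we have $g_-(t)\in SL_5$, and $g_+(t)$ preserves $U$. Hence
\[
g_-(t)U=\exp(-tZ)U .
\]
The right side traces a generic line through the origin of the affine chart $\Hom(U,U')$. The origin lies in the open orbit. By Zariski's theorem on generic line sections, the covering $SL_5\to SL_5/K$ therefore stays connected over this line. So the branches of the algebraic function $L(t)$ are $\Ad_\gamma L(t)$ with $\gamma\in K$. The group $\Sym_5$ acts faithfully on $\Hom(U,U')\cong\fsl_5$, so there are $120$ distinct branches. Thus the entries of $L(t)$ generate a Galois extension of $\CC(t)$ with group $\Sym_5$. By Lemma \ref{lem:liou}, this solution is not elementary. So quintics cannot be removed from Theorem \ref{thm:lax}, and the bound $24$ is sharp.
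\end{ex}

\end{document}
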